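\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gap}{\par\vspace{3mm}}
\newcommand{\fin}{\hfill$\square$\par\vspace{3mm}}

\begin{document}

\title{\Large\textbf{Mixing subalgebras and almost orthonormal groups in finite von Neumann algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a diffuse subalgebra of a finite von Neumann algebra $M$. When the inclusion comes from an abelian subgroup of a countable group, Jolissaint and Stalder proved that mixing of $B$ can be tested on the almost orthonormal subgroups of $U(B)$, and that it amounts to a malnormality condition. We find the exact range of the first statement: it holds in every $M$ if and only if $B$ is of type I, and then one generic cyclic group suffices. Every other $B$ embeds in a $\mathrm{II}_1$ factor in which all its almost orthonormal subgroups are mixing although $B$ is not. As for the second statement, we prove that strong malnormality of an abelian subalgebra is equivalent to mild mixing, and that there is no $B$ for which strong malnormality implies mixing in every $M$.
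\end{abstract}

\section{Introduction}

Let $M$ be a finite von Neumann algebra, let $B$ be a diffuse von Neumann subalgebra, and put $M\ominus B=\ker E_B$. We call a bounded sequence $(b_n)$ in $B$ \emph{mixing} if
$$
\lim_n\Vert E_B(xb_ny)\Vert_2=0\qquad\forall x,y\in M\ominus B.
$$
A countably infinite subset of $U(B)$ is \emph{almost orthonormal} if an enumeration of it tends weakly to zero. It is called mixing if that enumeration is. We compare four conditions on the pair $B\subset M$:
\begin{enumerate}
\item[(M)] every weakly null sequence in $U(B)$ is mixing;
\item[(MG)] every almost orthonormal subgroup of $U(B)$ is mixing;
\item[(MH)] the powers of every Haar unitary of $B$ are mixing;
\item[(SM)] for every diffuse abelian $A_0\subset B$, the space $L^2(M)\ominus L^2(B)$ has no nonzero $A_0$-$B$-subbimodule of finite right $B$-dimension.
\end{enumerate}
Condition (M) is what is now meant by a \emph{mixing} subalgebra. Condition (MG) is the original definition of P. Jolissaint and Y. Stalder \cite{JS}, who stated it for abelian $B$. Condition (SM) is S. Popa's \emph{strong malnormality} \cite{PoC}. By his intertwining criterion (\cite[Section 2]{PoR}, \cite[Section 2]{KV}), (SM) holds if and only if every diffuse abelian $A_0\subset B$ contains a mixing sequence of unitaries. Hence
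$$
\mathrm{(M)}\ \Rightarrow\ \mathrm{(MG)}\ \Rightarrow\ \mathrm{(MH)}\ \Rightarrow\ \mathrm{(SM)}.
$$

\noindent\textbf{Example.} Let $\Gamma_0$ be an infinite abelian subgroup of a countable group $\Gamma$, and take $B=L(\Gamma_0)\subset M=L(\Gamma)$. Theorem 3.5 of \cite{JS}, the main result of that article, says that (M) and (MG) are equivalent. It also says that they are equivalent to mixing of the single group $\Gamma_0$, and to a combinatorial condition (ST), which means that $\Gamma_0$ is almost malnormal.
\gap
J. Cameron, J. Fang and K. Mukherjee \cite{CFM1} and P. Jolissaint \cite{Jo} later removed commutativity of $\Gamma_0$. Their results show that the four conditions above agree for all inclusions of groups. The first three authors also proved in \cite{CFM2} that the MASAs of the example are of product class. Outside groups, the equivalence of (M) and (MG) for MASAs is recorded in the introduction of \cite{CFM2}, where it is attributed to \cite{CFM1}, and we claim no novelty for that case. In \cite{Jo} and \cite{CFM2}, the term ``strongly mixing'' of \cite{JS} is used for (M), so we avoid it.

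Our main result makes no assumption on the inclusion. Its first two parts say that \emph{conditions (M) and (MG) are equivalent in every $M\supset B$ if and only if $B$ is of type I.}

\begin{thm}\label{main}
Let $B$ be a diffuse finite von Neumann algebra with separable predual.
\begin{enumerate}
\item[(1)] If $B$ is of type I, then (M), (MG) and (MH) are equivalent in every finite von Neumann algebra $M\supset B$.
\item[(2)] If $B$ is not of type I, there is a $\mathrm{II}_1$ factor $M\supset B$ in which (MG) holds and (M) fails.
\item[(3)] If $B$ is of type $\mathrm{II}_1$, there is a $\mathrm{II}_1$ factor $M\supset B$ in which (MH) holds and (MG) fails.
\item[(4)] For every $B$, there is a $\mathrm{II}_1$ factor $M\supset B$ in which (SM) holds and (MH) fails.
\end{enumerate}
\end{thm}

The difficult part is (2), because all almost orthonormal subgroups must be controlled at once. If $(g_n)$ lies in such a group, then after extraction the products $g_m^{-1}g_n$, with $n$ much larger than $m$, behave in one of two extreme ways: the dependence on $m$ can be moved to the right either exactly or not at all. We construct an inclusion whose failure of mixing is carried by long sums of group elements. Among the pairs of terms of two such sums, a definite proportion commute and a definite proportion do not. This is incompatible with both behaviours.

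The construction uses a variant of P. Hall's wreath powers \cite{Ha} and D. Shlyakhtenko's semicircular systems \cite{Sh}. The idea of averaging over generators which commute with a fixed probability comes from R. Speicher's model of $q$-Gaussian variables \cite{Sp} and from the spin systems of \cite{ES}.
\gap
Section 2 proves part (1) in a stronger form, where a generic copy of any given almost orthonormal subset of the centre replaces the group $\Gamma_0$ of the example.

Section 3 identifies what malnormality gives for an arbitrary abelian subalgebra, namely mild mixing.

Section 4 contains the examples which prove parts (2), (3) and (4). It ends with an inclusion of two hyperfinite factors that satisfies (MG) but not (M).

\section{Mixing in the type I case}

All von Neumann algebras have separable predual and carry a faithful normal tracial state $\tau$. Inclusions preserve the unit and the trace unless otherwise stated, and $\langle a,b\rangle=\tau(b^*a)$.

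One has $\Vert E_B(xby)\Vert_1\le\Vert x\Vert_2\Vert b\Vert\Vert y\Vert_2$, and the norms $\Vert\cdot\Vert_1$ and $\Vert\cdot\Vert_2$ have the same bounded null sequences. So it suffices to check mixing of a sequence for $x$ and $y$ in subsets of $M\ominus B$ with $\Vert\cdot\Vert_2$-dense span.

We give the group $\Aut(Z,\tau)$ of an abelian algebra $Z$ the Polish topology of pointwise $\Vert\cdot\Vert_2$-convergence.

\begin{prop}\label{generic}
Let $Z\subset B$ be a diffuse abelian von Neumann subalgebra which contains a bounded, weakly null sequence that is not mixing. Let $S\subset U(Z)$ be almost orthonormal. Then $\theta(S)$ fails to be mixing for a comeagre set of $\theta\in\Aut(Z,\tau)$.
\end{prop}
\emph{Proof.} There are $x,y\in M\ominus B$, $\delta>0$ and self-adjoint contractions $\zeta_n\in Z$, tending weakly to zero, such that the seminorm $F(\zeta)=\Vert E_B(x\zeta y)\Vert_2$ satisfies $F(\zeta_n)\ge\delta$. For finite $S'\subset S$, the set
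$$
\{\theta\ ;\ F(\theta(u))>\delta/11\text{ for some }u\in S\setminus S'\}
$$
is open. It suffices to show that it is dense.

Fix $\theta_0$ and a finite partition of unity $\mathcal P$ in $Z$. Let $\mathcal G$ be the group of automorphisms fixing every projection of $\mathcal P$. Every neighbourhood of $\theta_0$ contains $\mathcal G\theta_0$ for a suitable $\mathcal P$. Put $F^*(\zeta)=\sup_{\theta\in\mathcal G}F(\theta(\zeta))$, which is a $\mathcal G$-invariant, $\Vert\cdot\Vert_2$-continuous seminorm. Choose $u\in S\setminus S'$ such that $w=\theta_0(u)$ satisfies $\Vert E_{\mathcal P}(w)\Vert\le1/2$. We must prove that $F^*(w)>\delta/11$.

On each $p\in\mathcal P$, the real or the imaginary part $f$ of $w$ has variance at least $3/8$. Let $t$ be a median of $f$ on $p$. Split $p$ into two halves $p_\pm$ of equal trace, with $f\ge t$ on $p_+$ and $f\le t$ on $p_-$. Let $\mathcal Q$ be the resulting partition, and put $s=\sum_p(p_+-p_-)$. Then
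$$
E_{\mathcal Q}(w)=E_{\mathcal P}(w)+\beta s,\qquad\text{where }\beta=E_{\mathcal P}(ws).
$$
On $p$, the number $|\beta|$ is at least the mean of $|f-t|\ge(f-t)^2/2$. So $|\beta|\ge3/16$.

The mean ergodic theorem, applied to an element of $\mathcal G$ whose ergodic components are the atoms of $\mathcal Q$, gives $F^*(E_{\mathcal Q}(w))\le F^*(w)$. Exchanging all the halves, we deduce $F^*(\beta s)\le F^*(w)$. Exchanging only some of them shows that $F^*(\beta s)$ is unchanged when $\beta$ is multiplied by a $\mathcal P$-measurable sign. By convexity,
$$
F^*(s)\le2\Vert\beta^{-1}\Vert F^*(\beta s)\le\tfrac{32}{3}F^*(w).
$$
Finally, the extreme points of the set of self-adjoint contractions in $\ker E_{\mathcal P}$ are symmetries, and they form the orbit $\mathcal Gs$. So $F\le F^*(s)$ on that set. Since $\Vert E_{\mathcal P}(\zeta_n)\Vert\to0$, we get $F^*(s)\ge\delta$. Hence $F^*(w)\ge3\delta/32>\delta/11$.
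\fin

The next theorem contains part (1) of Theorem \ref{main}.

\begin{thm}\label{typeI}
Let $B\subset M$ be diffuse and of type I, with centre $Z$. Fix an almost orthonormal set $S\subset U(Z)$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\theta(S)$ is mixing for a non-meagre set of $\theta\in\Aut(Z,\tau)$;
\item[(2)] the powers of every Haar unitary generating $Z$ are mixing;
\item[(3)] condition (MG) holds;
\item[(4)] condition (M) holds.
\end{enumerate}
\end{thm}
\emph{Proof.} Clearly $(4)\Rightarrow(3)\Rightarrow(2)$ and $(4)\Rightarrow(1)$.

Suppose that (4) fails, so that $\Vert E_B(xu_ny)\Vert_2\ge\delta$ for some weakly null unitaries $u_n$ and some $x,y\in M\ominus B$. Write $B=\bigoplus_kM_k(Zz_k)$. The summands with $k>N$ contribute less than $\delta/2$ if $N$ is large. The remaining part of $u_n$ is a finite sum of terms $e\zeta_n$, where $e$ is a matrix unit and $(\zeta_n)$ is a bounded, weakly null sequence in $Z$. As $xe\in M\ominus B$, one of these sequences $(\zeta_n)$ is not mixing.

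The algebra $Z$ is diffuse, so Proposition \ref{generic} shows that (1) fails. Applied to the powers of a Haar generator of $Z$, it shows that (2) fails too.
\fin

\section{Mild mixing}

A. Sinclair, R. Smith, S. White and A. Wiggins \cite{SSWW} proved that a MASA is singular exactly when it is weakly mixing. The corresponding statement for malnormality involves the following analogue of a notion of H. Furstenberg and B. Weiss \cite{FW}.

\begin{defn}
A diffuse abelian subalgebra $A\subset M$ is \textbf{mildly mixing} if there are no nonzero $\xi\in L^2(M)\ominus L^2(A)$ and $u_n,v_n\in U(A)$ such that $u_n\to0$ weakly and $\Vert u_n\xi-\xi v_n\Vert_2\to0$.
\end{defn}

\begin{thm}\label{mild}
A diffuse abelian subalgebra $A\subset M$ satisfies (SM) if and only if it is mildly mixing.
\end{thm}
\emph{Proof.} Write $A=L^\infty(X,\mu)$. Suppose that a nonzero $A_0$-$A$-bimodule violates (SM). As a right $A$-module, it is a direct integral over $X$ of finite-dimensional spaces, and a Haar unitary $u\in A_0$ acts fibrewise. A measurable choice of eigenvectors and eigenvalues gives $\xi\ne0$ and $v\in U(A)$ with $u\xi=\xi v$. Then $u^n\xi=\xi v^n$ for all $n$, so $A$ is not mildly mixing.

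Conversely, let $\xi$, $u_n$, $v_n$ violate mild mixing. We may assume that $\sum_n\Vert u_n\xi-\xi v_n\Vert_2<\infty$. Identify $\overline{A\xi A}$ with $L^2(X\times X,\nu)$, where $\xi=1$ and the two actions are given by the two coordinates.

Cut the circle into eight equal half-open arcs, rotated by an angle $\alpha$. Let $r_\alpha(w)$ be the midpoint of the arc containing $w$, so that $|r_\alpha(w)-w|<1/2$. For uniformly random $\alpha$, the probability that $r_\alpha(w)\ne r_\alpha(w')$ is at most $2|w-w'|$. So for some $\alpha$, the unitaries $u_n'=r_\alpha(u_n)$ and $v_n'=r_\alpha(v_n)$ satisfy
$$
\sum_n\nu\{(s,t)\ ;\ u_n'(s)\ne v_n'(t)\}<\infty.
$$
By the Borel--Cantelli lemma, there are an integer $N$ and a set $Y$ with $\nu(Y)>0$ on which $u_n'(s)=v_n'(t)$ for all $n\ge N$.

Let $A_0$ be generated by the $u_n'$ with $n\ge N$. The right module $\overline{1_YA}$ is invariant under $A_0$ and has dimension at most one. If $p$ were a minimal projection of $A_0$, then $|\tau(u_n'p)|=\tau(p)$, hence $|\tau(u_np)|\ge\tau(p)/2$ for all $n\ge N$. This is impossible, so $A_0$ is diffuse and (SM) fails.
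\fin

\section{Examples beyond mixing}

\subsection{Some iterated wreath products}

For each $l\ge1$, fix a nonempty finite set $X_l$, a finite group $K_l$ acting on it, and an invariant relation $\sim$ on $X_l$. We use three choices:
\begin{enumerate}
\item[(a)] $X_l=\{1,\ldots,l\}^l$, the group $K_l=\mathrm{Sym}(l)^l$ acts entry by entry, and two elements are related if they agree in at least one position;
\item[(b)] $X_l$ is a point which is related to itself, and $K_l$ is trivial;
\item[(c)] $X_l$ is a point which is not related to itself, and $K_l$ is trivial.
\end{enumerate}
The elements $i=(i_1,\ldots,i_n)$ of $I_n=X_1\times\cdots\times X_n$ are the \emph{letters of level $n$}. Put $I=\bigsqcup_nI_n$, and define $I_{\le n}$ and $I_{<n}$ in the obvious way. For $i\in I_n$, set
$$
N(i)=\bigcup_{l<n}\{j\in I_l\ ;\ i_l\sim j_l\}.
$$
The compact group $K=\prod_lK_l$ acts on $I$ coordinatewise, and $N(\sigma i)=\sigma N(i)$.

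Let $H$ be the group with generators $\gamma_i$, $i\in I$, and relations
$$
\gamma_i^2=1,\qquad[w\gamma_iw^{-1},\gamma_j]=1.
$$
Here $i\in I_n$, $j\in I_{\le n}\setminus N(i)$, and $w$ is any word in the generators of level less than $n$. The group $K$ acts on $H$ by automorphisms.

For $S\subset I$, killing the generators outside $S$ respects the relations. This defines a retraction $\rho_S$ of $H$ onto $H_S=\langle\gamma_i\ ;\ i\in S\rangle$, and $\rho_S\rho_{S'}=\rho_{S\cap S'}$. So for every $h$ there is a smallest set $S$ with $h\in H_S$. It is finite, and we denote it by $\supp h$. Put
$$
H(L)=\{h\in H\ ;\ |\supp h|\le L\}.
$$

The relations of level $n$ make the conjugates $w\gamma_iw^{-1}$, $i\in I_n$, commuting involutions, and they make $w\gamma_iw^{-1}$ depend only on $i$ and $\rho_{N(i)}(w)$. Therefore
\begin{equation}\label{wr}
H_{I_{\le n}}=\Big(\bigoplus_{i\in I_n}\mathbb F_2[H_{N(i)}]\Big)\rtimes H_{I_{<n}}.
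\end{equation}
Here $\gamma_i$ is the basis vector of the $i$-th summand indexed by the identity, and $h$ acts on that summand by left translation by $\rho_{N(i)}(h)$. Indeed, the right-hand side satisfies all the relations of level at most $n$.

In particular, if $i$ has maximal level in a finite set $S$, then
$$
H_S=\mathbb F_2[H_{N(i)\cap S}]\rtimes H_{S\setminus\{i\}}.
$$
Thus $H$ is locally finite, and $|H_S|$ is bounded by a constant $d_L$ when $|S|\le L$.

Call $U\subset I$ a \emph{minimal set} for $h\ne1$ if it is minimal among the sets with $\rho_U(h)\ne1$. Then $U=\supp\rho_U(h)\subset\supp h$. If $i\in U$ has maximal level, the last display gives
\begin{equation}\label{min}
0\ne\rho_U(h)\in\mathbb F_2[H_{N(i)\cap U}],\qquad\text{hence}\qquad U\subset N(i)\cup\{i\}.
\end{equation}

Let $\lambda$ be the regular representation of $H$, and put $\lambda(c)=\sum_hc(h)\lambda(h)$ for $c\in\ell^2(H)$.

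\begin{lem}\label{L4}
There is a constant $C_L$ such that $\Vert\lambda(c)\Vert_4\le C_L\Vert c\Vert$ for all $c\in\ell^2(H(L))$.
\end{lem}
\emph{Proof.} We may assume that $c$ has finite support. Put $b(S)=\sum_{\supp h=S}|c(h)|$, so that $\sum_Sb(S)^2\le d_L\Vert c\Vert^2$. If $h_1^{-1}h_2h_3^{-1}h_4=1$, no letter lies in exactly one of the four supports. So $\Vert\lambda(c)\Vert_4^4$ is at most the sum of $b(S_1)\cdots b(S_4)$ over the quadruples of sets with this property.

Let $Y_i=\epsilon_i+\epsilon_i'+\epsilon_i\epsilon_i'$, where the $\epsilon_i$ and $\epsilon_i'$ are independent random signs. The first four moments of $Y_i$ are $0,3,6,21$. The above sum is therefore at most $\mathbb Ef^4$, where $f=\sum_Sb(S)\prod_{i\in S}Y_i$. Since $f$ has degree at most $2L$ in the signs, Bonami's inequality \cite{Bo} gives $\mathbb Ef^4\le9^{2L}(\mathbb Ef^2)^2$. Finally, $\mathbb Ef^2\le3^Ld_L\Vert c\Vert^2$.
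\fin

\begin{lem}\label{comm}
Let $S_0=I_{\le l_0}$, and let $h,h'\ne1$ belong to $\ker\rho_{S_0}$. Put $J=\supp h\setminus S_0$ and $J'=\supp h'\setminus S_0$. Assume that all levels in $J$ are smaller than all levels in $J'$.
\begin{enumerate}
\item[(1)] If $J\cap N(i)=\emptyset$ for every $i\in J'$, then $h$ and $h'$ commute.
\item[(2)] If $J\subset N(i)$ for every $i\in J'$, and if $h$, $h'$ have minimal sets $U$, $U'$ with $U\cap S_0=U'\cap S_0$, then they do not commute.
\item[(3)] If they do not commute, the supports of $hh'h^{-1}$ and $h^{-1}h'h$ meet $J$.
\end{enumerate}
\end{lem}
\emph{Proof.} (1) The element $h'$ is a product of conjugates $w\gamma_iw^{-1}$ with $w\in H_{S_0}$ and $i\in J'$. Since $\rho_{N(i)}(h)=\rho_{N(i)\cap S_0}(h)=1$, each of them commutes with $h$ by (\ref{wr}).

(2) The retraction $\rho_{U\cup U'}$ sends $h$ to $k=\rho_U(h)$ and $h'$ to $k'=\rho_{U'}(h')$. Neither $U$ nor $U'$ is contained in $S_0$. Let $i\in U'$ have maximal level, so that $i\in J'$. By (\ref{min}), $k'$ corresponds to a nonempty finite set $Y\subset H_{N(i)\cap U'}$, and $U'\cap S_0\subset N(i)$. Hence $U\subset N(i)$, and $kk'k^{-1}$ corresponds to $kY$. If $kY=Y$, then $k\in H_{U'}$. This is impossible because $\supp k=U$ meets $J$.

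(3) The retraction $\rho_{I\setminus J}$ sends both conjugates to $h'$. If it fixes one of them, then $h$ and $h'$ commute.
\fin

\begin{lem}\label{prob}
In case (a), there is $\varepsilon_L>0$ with the following property. Let $J$, $J'$ be sets of at most $L$ letters, all levels in $J$ being at least $2L^2$ and smaller than all levels in $J'$. For Haar distributed $\sigma\in K$, each of the events
$$
J\cap N(\sigma i)=\emptyset\quad\forall i\in J',\qquad\qquad J\subset N(\sigma i)\quad\forall i\in J'
$$
has probability at least $\varepsilon_L$.
\end{lem}
\emph{Proof.} The element $\sigma$ consists of independent permutations indexed by the pairs $(l,t)$ with $t\le l$. Let $i\in J'$, and let $j\in J$ have level $l$. The event that $(\sigma i)_l$ and $j_l$ agree in position $t$ has probability $1/l$, and it depends only on the permutation indexed by $(l,t)$.

So no agreement occurs with probability at least $\prod_l(1-L^2/l)^l\ge e^{-2L^3}$, where $l$ runs over the levels in $J$. For the second event, give each of the at most $L^2$ pairs $(i,j)$ its own block of $\lfloor l/L^2\rfloor$ positions at the level $l$ of $j$. Every pair agrees somewhere in its block with probability at least $(1-e^{-1/(2L^2)})^{L^2}$.
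\fin

\subsection{The case of almost orthonormal subgroups}

In this subsection, $B$ is any finite von Neumann algebra containing $L(H)$. Let $E$ be the conditional expectation onto $L(H)$, let $E_K$ be the average over $K$, and let $P_L$ be the orthogonal projection onto $\ell^2(H(L))$. For $b\in B$, we write $b(h)=\tau(b\lambda(h)^*)$.

\begin{prop}\label{key}
Let $G$ be an almost orthonormal subgroup of $U(B)$. Assume that we are in case (a), or that we are in case (b) and $G$ is abelian. Then, for all $x,y\in B$ and $L\ge1$,
$$
\lim_{g\to\infty,\ g\in G}\Vert P_LE_KE(xgy)\Vert_2=0.
$$
\end{prop}

Before the proof we need a compactness lemma. Fix a free ultrafilter $\omega$. For double sequences, $a_{m,n}\to a$ means $\lim_m\lim_{n\to\omega}a_{m,n}=a$.

Suppose given integers $l_1<l_1'\le l_2<l_2'\le\cdots$ and finite sets $D_m\subset H$. Let $J_m$ be the set of letters with level in $(l_m,l_m']$, and put
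$$
Q_n=H(2L)\cap\ker\rho_{I_{\le l_n}}.
$$
Call a family $\Phi_{m,n}\in\ell^2(D_m\times Q_n)$ \emph{split} if, for every $\varepsilon>0$, there are finitely many bounded sequences $\alpha^r_m\in\ell^2(D_m)$ and $\beta^r_n\in\ell^2(Q_n)$ such that
$$
\lim_{n\to\omega}\Big\Vert\Phi_{m,n}-\sum_r\alpha_m^r\otimes\beta_n^r\Big\Vert\le\varepsilon\qquad\forall m.
$$

\begin{lem}\label{split}
\begin{enumerate}
\item[(1)] If $(p_n)$ and $(q_m)$ are bounded sequences in $B$, the families
$$
(h,k)\mapsto(q_mp_n)(h^{-1}k)\qquad\text{and}\qquad(h,k)\mapsto(p_nq_m)(kh^{-1})
$$
are split.
\item[(2)] The restriction of a split family to $\{(h,k)\ ;\ \supp k\cap J_m\ne\emptyset\}$ tends to zero in norm.
\end{enumerate}
\end{lem}
\emph{Proof.} (1) We may assume that the $p_n$ and $q_m$ are contractions. Let $\mathcal E$ be the Hilbert space ultraproduct of the spaces $\ell^2(Q_n)$. Define a contraction $\Theta:L^2(B)\to\mathcal E$ by letting $\Theta(b)$ be the sequence of functions $k\mapsto(bp_n)(k)$. We claim that $\Theta$ is a Hilbert--Schmidt operator.

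Let $(x_r)$ be an orthonormal basis of $L^2(B)$ contained in $B$, and put $\beta^r_n(k)=(x_rp_n)(k)$ for $k\in Q_n$. Then
$$
\sum_{r\le N}\Vert\beta_n^r\Vert^2=\Big\langle p_n,\sum_{r\le N}x_r^*\lambda(\beta_n^r)\Big\rangle\le\Big\Vert\sum_{r\le N}x_r^*\lambda(\beta_n^r)\Big\Vert_2.
$$
The square of the right-hand side is $\sum_{r,s\le N}\tau(x_sx_r^*\lambda(\beta_n^r)\lambda(\beta_n^s)^*)$. The elements
$$
\lambda(\beta_n^r)\lambda(\beta_n^s)^*-\langle\beta_n^r,\beta_n^s\rangle1
$$
are bounded in $L^2$ by Lemma \ref{L4}. Their Fourier coefficients are carried by $\ker\rho_{I_{\le l_n}}\setminus\{1\}$, so they tend weakly to zero. Hence that square tends along $\omega$ to $\sum_{r\le N}\Vert\Theta(x_r)\Vert^2$. This sum is therefore at most $1$, which proves the claim.

The row of index $h$ of the first family represents $\Theta(\lambda(h)q_m)$. Let $\Pi_N$ be the projection onto the span of $x_1,\ldots,x_N$, and put $\alpha_m^r(h)=\langle\lambda(h)q_m,x_r\rangle$. Then $\Vert\alpha_m^r\Vert\le1$. The error in the definition of a split family, squared, equals
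$$
\sum_{h\in D_m}\Vert\Theta(1-\Pi_N)(\lambda(h)q_m)\Vert^2\le\Vert\Theta(1-\Pi_N)\Vert_{HS}^2,
$$
since the $\lambda(h)$ are orthonormal and right multiplication by $q_m$ is a contraction. This tends to zero with $N$. The second family reduces to the first one by taking adjoints, as $Q_n^{-1}=Q_n$.

(2) It suffices to consider $\alpha_m\otimes\beta_n$. The support of an element of $Q_n$ meets at most $2L$ of the disjoint sets $J_m$. So
$$
\sum_m\lim_{n\to\omega}\sum_{\supp k\cap J_m\ne\emptyset}|\beta_n(k)|^2\le2L\sup_n\Vert\beta_n\Vert^2,
$$
and the terms of this series tend to zero.
\fin

\noindent\emph{Proof of Proposition \ref{key}.} Assume that there are distinct $g_n\in G$ such that $\xi_n=P_LE_KE(xg_ny)$ satisfies $\Vert\xi_n\Vert_2\ge2\delta>0$. The $\xi_n$ are bounded and tend weakly to zero in $\ell^2(H)$.
\gap
\noindent\emph{Step 1: extraction.} Passing to a subsequence, we may assume that
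$$
\pi(i)=\lim_n\sum_{h\ ;\ i\in\supp h}|\xi_n(h)|^2
$$
exists for every letter $i$. Since supports have at most $L$ letters, $\sum_i\pi(i)<\infty$. Choose $l_0\ge2L^2$ such that $S_0=I_{\le l_0}$ satisfies $\sum_{i\notin S_0}\pi(i)<\delta^2$.

Given $l>l_0$, for large $n$ the measure $|\xi_n|^2$ gives mass less than $\delta^2$ to the elements having a letter with level in $(l_0,l]$. The same holds for the finite group $H_{S_0}$. So we can choose inductively a further subsequence and integers $l_0<l_1<l_1'\le l_2<\cdots$ such that $\xi_n$ has norm at least $\delta$ on the finite set
$$
F_n=\{h\in H(L)\setminus H_{S_0}\ ;\ \supp h\subset S_0\cup J_n\}.
$$
The group $K'=\prod_{l>l_0}K_l$ fixes $H_{S_0}$ pointwise. As $F_n$ is $K$-invariant, the vector $\xi_n'=E_{K'}E(xg_ny)$ also has norm at least $\delta$ on $F_n$.

For $U_0\subset S_0$, let $D_n(U_0)$ be the set of those $h\in F_n\cap\ker\rho_{S_0}$ that have a minimal set $U$ with $U\cap S_0=U_0$. It is $K'$-invariant. The sets $D_n(U_0)a$, with $U_0\subset S_0$ and $a\in H_{S_0}$, cover $F_n$, and their number does not depend on $n$. After another extraction, we fix $U_0$ and $a$ such that the norm of $\xi_n'$ on $D_n(U_0)a$ is at least some $\delta'>0$.

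Put $D_n=D_n(U_0)\subset Q_n$, replace $y$ by $y\lambda(a)^*$, and set $v_n=g_ny$. Normalising the functions $h\mapsto\xi_n'(ha)$ on $D_n$, we obtain $K'$-invariant unit vectors $c_n\in\ell^2(D_n)$ with $\langle xv_n,\lambda(c_n)\rangle\ge\delta'$. We may assume that $v_n\lambda(c_n)^*$ converges weakly in $L^2(B)$. Its limit $b$ is nonzero because $\tau(xb)\ge\delta'$.

By Lemma \ref{split}, the family $\Phi_{m,n}(h,k)=(v_m^*v_n)(h^{-1}k)$ on $D_m\times Q_n$ is split. Moreover,
\begin{equation}\label{pos}
\langle\Phi_{m,n},\overline{c_m}\otimes c_n\rangle=\langle v_n\lambda(c_n)^*,v_m\lambda(c_m)^*\rangle\ \longrightarrow\ \Vert b\Vert_2^2>0.
\end{equation}

\noindent\emph{Step 2: the group law.} For $m<n$, let $Z=Z_{m,n}$ be the set of commuting pairs in $D_m\times D_n$, and let $W=W_{m,n}$ be the set of the other pairs. If $(h,k)\in W$, then $hkh^{-1}$ and $h^{-1}kh$ lie in $Q_n$, and their supports meet $J_m$ by Lemma \ref{comm}(3). We claim that, when $m$ is restricted to a suitable infinite set,
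\begin{equation}\label{alt}
\Vert1_W\Phi_{m,n}\Vert\to0\qquad\text{or}\qquad\Vert1_Z\Phi_{m,n}\Vert\to0,
\end{equation}
and that the first alternative holds if $G$ is abelian.

Let $\Sigma$ be the subgroup of those $s\in G$ for which $g_n^{-1}sg_n$ is constant on a set belonging to $\omega$. If $s\notin\Sigma$, then $g_n^{-1}sg_n$ leaves every finite subset of $G$ along $\omega$, so it tends weakly to zero. Restrict $m$ to an infinite set on which the cosets $\Sigma g_m$ are all equal or all distinct. If $G$ is abelian, then $\Sigma=G$ and they are equal.

Suppose that they are all equal to $\Sigma g_{m_1}$. For each $m$ there is $s_m\in G$ such that $g_m^{-1}g_n=g_{m_1}^{-1}g_ns_m$ for $\omega$-almost every $n$. Then $v_m^*v_n=p_nq_m$, where $p_n=y^*g_{m_1}^{-1}g_n$ and $q_m=s_my$. The family $\Psi_{m,n}(h,k)=(p_nq_m)(kh^{-1})$ is split, and
$$
\Phi_{m,n}(h,k)=\Psi_{m,n}(h,h^{-1}kh)\qquad\forall(h,k)\in D_m\times D_n.
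$$
The map $(h,k)\mapsto(h,h^{-1}kh)$ is injective, so Lemma \ref{split}(2) gives the first alternative.

Suppose now that the cosets are distinct. On $D_m\times D_n$, put
$$
\Phi'_{m,n}(h,k)=(v_m^*v_n)(kh^{-1})=\Phi_{m,n}(h,hkh^{-1}).
$$
Then $\Phi'_{m,n}=\Phi_{m,n}$ on $Z$, and $\Vert1_W\Phi'_{m,n}\Vert\to0$ by Lemma \ref{split}(2). Let $\alpha_m\in\ell^2(D_m)$ and $\beta_n\in\ell^2(D_n)$ be bounded sequences, and put $b_m=y\lambda(\overline{\alpha_m})\in B$. We have
$$
\langle\Phi'_{m,n},\alpha_m\otimes\beta_n\rangle=\langle g_m^{-1}g_nb_m,\ y\lambda(\beta_n)\rangle.
$$
The vectors $(g_m^{-1}g_nb_m)_n$ of the Hilbert space ultrapower of $L^2(B)$ form a bounded sequence indexed by $m$. They are pairwise orthogonal, because for $m\ne m'$
$$
\lim_{n\to\omega}\tau(b_{m'}^*\,g_n^{-1}g_{m'}g_m^{-1}g_n\,b_m)=0.
$$
So their scalar products with the fixed vector $(y\lambda(\beta_n))_n$ tend to zero. Hence $\langle1_Z\Phi_{m,n},\alpha_m\otimes\beta_n\rangle\to0$. Since $\Phi_{m,n}$ is split, it follows that $\langle1_Z\Phi_{m,n},\Phi_{m,n}\rangle\to0$. This is the second alternative.
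\gap
\noindent\emph{Step 3: averaging.} Write $J(h)=\supp h\setminus S_0$. In the first alternative of (\ref{alt}), let $\chi$ be the indicator function of the pairs $(h,k)\in D_m\times D_n$ such that $J(h)\subset N(i)$ for all $i\in J(k)$. In the second one, let $\chi$ be the indicator function of the pairs such that $J(h)\cap N(i)=\emptyset$ for all $i\in J(k)$. By Lemma \ref{comm}, $\chi\le1_W$ in the first alternative and $\chi\le1_Z$ in the second. In both,
\begin{equation}\label{chi}
\Vert\chi\Phi_{m,n}\Vert\to0.
\end{equation}
In case (b), we are in the first alternative and $\chi=1$ on $D_m\times D_n$. This already contradicts (\ref{pos}).

In case (a), put $K^{(m)}=\prod_{l_m<l\le l_m'}K_l$. For $h\in D_m$, the function $\chi(h,\cdot)$ is invariant under $K_l$ whenever $l\notin(l_m,l_m']$ and $l>l_0$. Let $\chi_0(h,k)$ be the mean of $\chi(h,\sigma k)$ over $\sigma\in K^{(m)}$. Lemma \ref{prob} gives $\chi_0\ge\varepsilon_L$. The vector
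$$
f_{h,n}=\Big(\frac{\chi(h,\cdot)}{\chi_0(h,\cdot)}-1\Big)c_n\in\ell^2(D_n)
$$
has norm at most $1/\varepsilon_L$. It has mean zero under $K^{(m)}$, and it is invariant under $K^{(m')}$ for $m'\ne m$. Therefore, for any choice of $h_m\in D_m$, the vectors $(f_{h_m,n})_n$ of the ultraproduct $\mathcal E$ are pairwise orthogonal. So for every bounded sequence $\beta_n\in\ell^2(Q_n)$,
$$
\lim_m\ \max_{h\in D_m}\ \lim_{n\to\omega}|\langle\beta_n,f_{h,n}\rangle|=0.
$$
Since $\sum_h|\alpha_m(h)c_m(h)|\le\Vert\alpha_m\Vert$, we get
$$
\langle\alpha_m\otimes\beta_n,\ (\chi/\chi_0-1)(\overline{c_m}\otimes c_n)\rangle\to0
$$
for all bounded sequences $(\alpha_m)$ and $(\beta_n)$. The second argument has norm at most $1/\varepsilon_L$, so the same holds with the split family $\Phi_{m,n}$ in place of $\alpha_m\otimes\beta_n$. Together with (\ref{chi}), this gives $\langle\Phi_{m,n},\overline{c_m}\otimes c_n\rangle\to0$, contradicting (\ref{pos}).
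\fin

\subsection{Some semicircular systems}

We now prove the remaining parts of Theorem \ref{main}. Put $\phi(h)=2^{-|\supp h|}$. The multiplier $m_\phi:\lambda(h)\mapsto\phi(h)\lambda(h)$ is the average of the expectations onto $L(H_S)$, where $S\subset I$ contains each letter independently with probability $1/2$. So $m_\phi$ is unital and completely positive, and it commutes with $E_K$.

Let $z$ be a nonzero central projection of $B$, and suppose that $L(H)\subset Bz$, the latter algebra having its normalised trace. Define
$$
T(b)=m_\phi E_KE(bz),\qquad\eta(b)=T(b)+\tau(b)1\qquad(b\in B).
$$
The map $\eta$ is normal, completely positive and $\Vert\cdot\Vert_2$-bounded, and $\tau(\eta(a)b)=\tau(a\eta(b))$. Moreover,
\begin{equation}\label{tail}
\Vert T(b)\Vert_2\le\Vert P_LE_KE(bz)\Vert_2+2^{-L}\Vert b\Vert_2.
\end{equation}

Let $\mathcal H$ be the $B$-bimodule generated by a vector $\xi$ with $\langle\xi,b\xi\rangle_B=\eta(b)$. Shlyakhtenko's construction (\cite{Sh}, see also \cite[Section 3]{KV}) provides a finite von Neumann algebra $M$, generated by $B$ and a self-adjoint element $s$, such that
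$$
L^2(M)\ominus L^2(B)=\bigoplus_{k\ge1}\mathcal H^{\otimes_Bk}.
$$
The element $s$ corresponds to $\xi$, and every tensor $b_0\xi b_1\otimes\xi b_2\otimes\cdots\otimes\xi b_k$ corresponds to an element of $M$.

\begin{lem}\label{semi}
A bounded sequence $(a_n)$ in $B$ is mixing in $M$ if and only if $\Vert\eta(xa_ny)\Vert_2\to0$ for all $x,y\in B$. The pair $B\subset M$ satisfies (SM), and $M$ is a $\mathrm{II}_1$ factor.
\end{lem}
\emph{Proof.} The condition is necessary because $E_B(sxa_nys)=\eta(xa_ny)$. If $w$ and $w'$ are two tensors as above, $E_B(w^*a_nw')$ vanishes when their lengths differ. Otherwise it equals
$$
b_k^*\,\eta(\cdots b_1^*\,\eta(b_0^*a_nb_0')\,b_1'\cdots)\,b_k'.
$$
So the condition is sufficient.

Let $A_0\subset B$ be diffuse and abelian, and let $p_1,\ldots,p_N$ be a partition of unity in $A_0$ with $\tau(p_j)=1/N$. By duality, Lemma \ref{L4} says that $P_L$ is bounded from $L^{4/3}$ to $L^2$. So (\ref{tail}) gives, for contractions $x,y\in B$,
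$$
\Vert\eta(xp_jy)\Vert_2\le C_L'N^{-3/4}+2^{-L}N^{-1/2}+N^{-1},
$$
with $C_L'$ independent of $N$. For $u=\sum_j\epsilon_jp_j$ with random signs, we get
$$
\mathbb E\Vert\eta(xuy)\Vert_2^2=\sum_j\Vert\eta(xp_jy)\Vert_2^2\le(C_L'N^{-1/4}+2^{-L}+N^{-1/2})^2.
$$
This is arbitrarily small for large $L$ and $N$. By separability, $U(A_0)$ contains a mixing sequence. So (SM) holds.

In particular $B'\cap M\subset B$, and a central projection $p$ of $M$ lies in $B$. Then
$$
0=\Vert ps(1-p)\Vert_2^2=\tau((1-p)\eta(p))\ge\tau(p)\tau(1-p).
$$
So $M$ is a factor, and it is diffuse.
\fin

\noindent\emph{End of the proof of Theorem \ref{main}.} As $H$ is locally finite, $L(H)$ embeds in the hyperfinite $\mathrm{II}_1$ factor, hence in every algebra of type $\mathrm{II}_1$. In each part, $M$ is the factor of Lemma \ref{semi}.
\gap
(2) Take case (a), and let $Bz$ be the type $\mathrm{II}_1$ summand of $B$. Let $G\subset U(B)$ be an almost orthonormal subgroup. The homomorphism $g\mapsto gz$ has finite kernel, and its image is almost orthonormal in $Bz$. Proposition \ref{key} and (\ref{tail}) give $\Vert T(xgy)\Vert_2\to0$ for all $x,y\in B$, and $\tau(xgy)\to0$ as well. So (MG) holds.

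To see that (M) fails, we work in $L(H)$ and put
$$
w_n=|I_n|^{-1/2}\sum_{i\in I_n}\lambda(\gamma_i),\qquad u_n=1_{[0,\infty)}(w_n)-1_{(-\infty,0)}(w_n).
$$
The $\lambda(\gamma_i)$, $i\in I_n$, are independent signs. By the central limit theorem, $\tau(u_n)\to0$ and $\langle u_n,w_n\rangle\to\sqrt{2/\pi}$. The Fourier coefficients of $u_n$ vanish on $H_{I_{<n}}\setminus\{1\}$, so $u_n\to0$ weakly. Since $T(w_n)=w_n/2$, the scalar products $\langle T(u_n),w_n\rangle$ do not tend to zero. Adding to $u_n$ a weakly null sequence of unitaries of $B(1-z)$, we obtain a weakly null sequence in $U(B)$ which is not mixing.
\gap
(3) Take case (b) and $z=1$. As above, Proposition \ref{key} shows that every abelian almost orthonormal subgroup is mixing, so (MH) holds. The orthonormal group $\lambda(H)$ is not mixing, because $\eta(\lambda(\gamma_i))=\lambda(\gamma_i)/2$ for every $i$.
\gap
(4) Take case (c) and $z=1$. Here $H=\bigoplus_{\mathbb N}\mathbb Z/2\mathbb Z$, the function $\phi$ is the Fourier transform of a classical Riesz product, and $L(H)$ embeds in every diffuse $B$. Condition (SM) holds by Lemma \ref{semi}. The sequence $(\lambda(\gamma_i))$ is not mixing, so Proposition \ref{generic} provides a Haar unitary of $L(H)$ whose powers are not mixing.
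\fin

\subsection{Final example and remark}

The separation of (MG) from (M) also occurs inside the hyperfinite factor.

\begin{prop}
There is an inclusion $B\subset M$ of hyperfinite $\mathrm{II}_1$ factors which satisfies (MG) but not (M).
\end{prop}
\emph{Proof.} Take case (a). Let $(Y_h)_{h\in H}$ be the centred Gaussian process with covariance $\phi(h^{-1}h')$, realised on its canonical space $\Omega$. The group $H$ acts on $\Omega$ by shifts $\sigma_h$, and $K$ acts on $L^\infty(\Omega)\rtimes H$. Consider the fixed point algebras
$$
B=L(H)^K\ \subset\ M=(L^\infty(\Omega)\rtimes H)^K.
$$
Both are amenable, hence hyperfinite by Connes' theorem, and $E_B=E_{L(H)}$ on $M$.

For centred $f,f'\in L^\infty(\Omega)$ and $g\in B$, we have
$$
E_{L(H)}(fgf')=\sum_hg(h)\,\tau(f\sigma_h(f'))\,\lambda(h).
$$
Since $\phi(a^{-1}ha')\to0$ as $|\supp h|\to\infty$ for fixed $a$ and $a'$, the numbers $\tau(f\sigma_h(f'))$ also tend to zero as $|\supp h|\to\infty$. If $g$ tends to infinity in an almost orthonormal subgroup of $U(B)$, then $\Vert P_Lg\Vert_2\to0$ for every $L$, by Proposition \ref{key}. So the displayed expression tends to zero. The elements $\lambda(a)f$, and likewise the elements $f'\lambda(a')$, span a dense subspace of the orthogonal complement of $L(H)$. This proves (MG).

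On the other hand, $f=\mathrm{sign}(Y_1)$ lies in $M\ominus B$, and $\tau(f\sigma_{\gamma_i}(f))=\frac2\pi\arcsin\frac12=\frac13$. The symmetries $u_n$ defined above lie in $B$, and
$$
\langle E_B(fu_nf),w_n\rangle=\tfrac13\langle u_n,w_n\rangle
$$
does not tend to zero. So (M) fails.

It remains to check factoriality. For $h\in H$ and large $n$, let $p(h)$ be the proportion of $i\in I_n$ with $\rho_{N(i)}(h)=1$. It does not depend on $n$. By (\ref{wr}) and Lemma \ref{L4}, $w_n\lambda(h)w_n$ tends weakly in $L^2$ to $p(h)\lambda(h)$. If $x\in L(H)$ commutes with all the $w_n$, then $\tau(xw_n\lambda(h)w_n)=\tau(xw_n^2\lambda(h))$. In the limit,
$$
p(h)\,\tau(x\lambda(h))=\tau(x\lambda(h)).
$$
For $h\ne1$, take a minimal set $U$ and a letter $j\in U$ of maximal level. By (\ref{min}), every $i\in I_n$ that begins with $j$ satisfies $U\subset N(i)$, so $p(h)<1$. Hence $x$ is a scalar. Thus $B$ is a factor, and it is infinite-dimensional because it contains the $w_n$. Finally, (MG) implies (SM), so $B'\cap M\subset B$ and $M$ is a factor too.
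\fin

\noindent\textbf{Remark.} For abelian $B$, the algebra in Theorem \ref{main}(4) is a MASA of $M$. By Theorem \ref{mild}, it is mildly mixing without being mixing. So the passage from malnormality to mixing in Theorem 3.5 of \cite{JS} is specific to groups, and for a general abelian subalgebra the exact conclusion is mild mixing.

\begin{thebibliography}{99}

\bibitem{Bo} A. Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier} 20 (1970), 335--402.

\bibitem{CFM1} J. Cameron, J. Fang and K. Mukherjee. Mixing subalgebras of finite von Neumann algebras. \emph{New York J. Math.} 19 (2013); arXiv:1001.0169.

\bibitem{CFM2} J. Cameron, J. Fang and K. Mukherjee. Mixing and weakly mixing abelian subalgebras of type $\mathrm{II}_1$ factors. \emph{J. Funct. Anal.} 272 (2017); arXiv:1612.09569.

\bibitem{ES} L. Erd\H{o}s and D. Schr\"oder. Phase transition in the density of states of quantum spin glasses. \emph{Math. Phys. Anal. Geom.} 17 (2014), 441--464.

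\bibitem{FW} H. Furstenberg and B. Weiss. The finite multipliers of infinite ergodic transformations. \emph{Lecture Notes in Math.} 668, Springer, 1978, 127--132.

\bibitem{Ha} P. Hall. Wreath powers and characteristically simple groups. \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 170--184.

\bibitem{Jo} P. Jolissaint. Examples of mixing subalgebras of von Neumann algebras and their normalizers. \emph{Bull. Belg. Math. Soc. Simon Stevin} 19 (2012); arXiv:1103.5356.

\bibitem{JS} P. Jolissaint and Y. Stalder. Strongly singular MASAs and mixing actions in finite von Neumann algebras. \emph{Ergodic Theory Dynam. Systems} 28 (2008); arXiv:math/0602158.

\bibitem{KV} A. S. Krogager and S. Vaes. Thin $\mathrm{II}_1$ factors with no Cartan subalgebras. \emph{Kyoto J. Math.} 59 (2019); arXiv:1611.02138.

\bibitem{PoR} S. Popa. Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of $w$-rigid groups, I. \emph{Invent. Math.} 165 (2006), 369--408.

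\bibitem{PoC} S. Popa. Coarse decomposition of $\mathrm{II}_1$ factors. \emph{Duke Math. J.} 170 (2021); arXiv:1811.11016.

\bibitem{Sh} D. Shlyakhtenko. $A$-valued semicircular systems. \emph{J. Funct. Anal.} 166 (1999), 1--47.

\bibitem{SSWW} A. M. Sinclair, R. R. Smith, S. A. White and A. Wiggins. Strong singularity of singular masas in $\mathrm{II}_1$ factors. \emph{Illinois J. Math.} 51 (2007), 1077--1084.

\bibitem{Sp} R. Speicher. A non-commutative central limit theorem. \emph{Math. Z.} 209 (1992), 55--66.

\end{thebibliography}

\end{document}
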